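# A short proof of the refined local converse theorem for SO(4)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, for any prime $p$. Let $\psi$ be a nontrivial additive character of $F$, and let $G$ be the split group $\mathrm{SO}_4(F)$.

**Theorem.** *Let $\pi,\pi'$ be irreducible $\psi$-generic supercuspidal representations of $G$ with the same central character. Suppose that*

- **(I)** $\gamma(s,\pi,\wedge^2_+\times\eta,\psi)=\gamma(s,\pi',\wedge^2_+\times\eta,\psi)$ *for every character $\eta$ of $F^\times$;*
- **(II)** $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$ *for every irreducible generic representation $\tau$ of $\mathrm{GL}_2(F)$.*

*Then $\pi\cong\pi'$.*

This is the theorem of Yan and Zhang [YZ, Theorem 1.1]. They also assume equality of the standard $\mathrm{GL}_1$ twists, which we do not need.

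**Previous work.** The proof in [YZ] starts from the converse theorem for $\mathrm{SO}_{2n}$ up to outer automorphism. Hazeltine and Liu [HL] proved that theorem using partial Bessel functions, and Haan, Kim and Kwon [HKK] proved it using the theta correspondence. Yan and Zhang remove the ambiguity using Howe vectors, the Cogdell–Shahidi–Tsai expansion of partial Bessel functions [CST], and computations of Chai and Zhang [CZ].

Matringe [M] proved a related converse theorem for Langlands parameters. Applying it here would require the local Langlands correspondence and a comparison of the factors in (I) with Galois factors. I know of no other proof of the theorem as stated.

**What is new.** The contribution is a proof that uses no earlier converse theorem and no asymptotic theory of partial Bessel functions. Both hypotheses are handled by one observation, Lemma 2: if two Whittaker functions agree on the Borel subgroup and the gamma factors agree, then their difference annihilates the kernel of the intertwining operator. The rest is Fourier inversion and Clifford theory.

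Sections 3 and 4 replace the argument of [YZ]. A reader willing to quote [HL] or [HKK], as [YZ] does, can stop there. Section 5 derives that input from the same two lemmas.

**Borrowed ideas.** The average in Lemma 1 is the one that defines Howe vectors [B], and the sections of small support in Lemma 2 are a standard device [B, CZ]. Passing to $\mathrm{GSO}_4$ is from [YZ]. Symmetrizing under the outer automorphism is from [HL]. The definition of Bessel functions goes back to Soudry [So].

## 2. Definitions and standard facts

Matrices act on row vectors. The group $G$ preserves the form $\langle\varepsilon_i,\varepsilon_j\rangle=\delta_{i+j,5}$ on $F^4$. Its upper triangular Borel subgroup is $B=TU$, where $U\cong F^2$ consists of the matrices

$$u(x,y)=\begin{pmatrix}1&x&y&-xy\\&1&0&-y\\&&1&-x\\&&&1\end{pmatrix}.$$

Put $\psi_{a,b}(u(x,y))=\psi(ax-2by)$ and $\psi_U=\psi_{1,1}$. As in [YZ], "$\psi$-generic" refers to $\psi_U$, and $\mathcal W(\pi)$ denotes the Whittaker model.

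For $t=\mathrm{diag}(t_1,t_2,t_2^{-1},t_1^{-1})$ put $\alpha(t)=t_1/t_2$ and $\beta(t)=t_1t_2$. Then

$$\psi_U(tut^{-1})=\psi_{\alpha(t),\beta(t)}(u).$$

The map $(\alpha,\beta):T\to F^\times\times F^\times$ is open and has kernel $\{\pm1\}$. Its image contains all pairs of squares.

The element

$$c=\mathrm{diag}\Big(1,\begin{pmatrix}0&-1/2\\-2&0\end{pmatrix},1\Big)\in\mathrm O_4(F)$$

has order two and preserves $\psi_U$. Put $\pi^c(g)=\pi(cgc)$.

In $\mathrm{GL}_2=\mathrm{GL}_2(F)$, let $N$ be the group of matrices $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. With $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, put $X^*=J\,{}^tX^{-1}J$ and $\mathbf m(X)=\mathrm{diag}(X,X^*)\in G$. Let $\mathfrak p$ be the maximal ideal of the integers of $F$, and put $\psi_0(x)=\psi(4x)$.

### Standard facts

**(S1)** Whittaker functionals on an irreducible representation are unique up to a scalar [Sh].

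**(S2)** Whittaker functions of supercuspidal representations of $G$ have compact support modulo $U$ [CS, §6]. In particular, the last row of $g$ is bounded on the support.

**(S3)** Let $\mathcal W_2$ be the sum of the $\psi_0^{-1}$-Whittaker models of all irreducible generic representations of $\mathrm{GL}_2$. Its elements have moderate growth, so each is $O(|\det X|^{-k})$ for some $k$ when the entries of $X$ are bounded. Moreover, a smooth $(N,\psi_0)$-equivariant function that has compact support modulo $N$ and pairs to zero with $\mathcal W_2$ is zero ([JPSS]; see [C, Lemma 2.3]).

**(S4)** For the pairs $\mathrm{SL}_2\subset\mathrm{GL}_2$ and $G\subset\mathrm{GSO}_4(F)$, an irreducible representation of the larger group restricts to a finite direct sum of irreducibles. Every irreducible representation of the smaller group occurs in such a restriction [GK, §2].

### The gamma factors

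Both factors are defined from data of the same kind:

- a group $H$ with a parabolic subgroup $Q=LV$ of modulus character $\delta$;
- an element $w$ such that $\bar V=wVw^{-1}$ is opposite to $V$;
- a representation $\sigma_s$ of $L$, extended to $Q$, with a linear form $\lambda$;
- an integral $\Psi(W,\theta)$, for $W\in\mathcal W(\pi)$ and suitably equivariant functions $\theta$ on $H$.

A *section* is a smooth vector-valued function with $f(qh)=\delta^{1/2}(q)\sigma_s(q)f(h)$. For $\mathrm{Re}\,s\gg0$ put $Mf(h)=\int_Vf(wvh)\,dv$. The gamma factor is the meromorphic function defined by

$$\Psi(W,\lambda\circ Mf)=\gamma(s)\,\Psi(W,\lambda\circ f).\tag{1}$$

This defining equation is all that we assume from [YZ], [HL] and [K].

**Case I** [YZ, §2]. Here $H$ is the metaplectic double cover of $\mathrm{SL}_2$, $Q$ is the preimage of the upper triangular subgroup, $V=N$, and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The form $\lambda$ is the identity, and

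$$\sigma_s(\mathrm{diag}(a,a^{-1}),\zeta)=\zeta\mu(a)\eta(a)|a|^{s-1/2},$$

where $\mu=\mu_{\psi^{-1}}$ is the Weil factor, of absolute value $1$.

In the Weil representation $\omega=\omega_{\psi^{-1}}$ on $C_c^\infty(F)$, the elements $n(x)$, $\mathrm{diag}(a,a^{-1})$ and $w$ send $\phi(y)$ respectively to

$$\psi(-xy^2)\phi(y),\qquad \mu(a)|a|^{1/2}\phi(ay),\qquad \mathrm{const}\cdot\int_F\phi(z)\psi(-2yz)\,dz.$$

For any $\phi\in C_c^\infty(F)$, put

$$\Psi(W,\theta)=\int_{N\backslash\mathrm{SL}_2}W(\mathbf m(h))\,(\omega(h)\phi)(1)\,\theta(h)\,dh.$$

Then (1) defines $\gamma(s,\pi,\wedge_+^2\times\eta',\psi)$, where $\eta'(a)=(a,-1)_F\,\eta(a)$.

**Case II** ([K]; [HL, §§2–3]). Adjoin to $F^4$ an orthogonal vector $\varepsilon_0$ with $\langle\varepsilon_0,\varepsilon_0\rangle=1$, so that $G\subset H=\mathrm{SO}_5(F)$. Write elements of $H$ in the basis

$$e_1=\varepsilon_1,\quad e_2=\varepsilon_2-\tfrac12\varepsilon_3+\varepsilon_0,\quad e_3=\varepsilon_2+\tfrac12\varepsilon_3,\quad e_4=-\tfrac12\varepsilon_2+\tfrac14\varepsilon_3+\tfrac12\varepsilon_0,\quad e_5=\varepsilon_4,$$

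for which $\langle e_i,e_j\rangle=\delta_{i+j,6}$. Let $Q$ be the stabilizer of the plane $Fe_4+Fe_5$. Its Levi subgroup consists of the matrices $\ell(X)=\mathrm{diag}(X,1,X^*)$, and $\delta(\ell(X))=|\det X|^2$.

Take $\sigma_s=\tau|\det|^{s-1/2}$, let $\lambda$ be its $\psi_0^{-1}$-Whittaker functional, and put

$$d=\mathrm{diag}(-1,1),\qquad w=\begin{pmatrix}&&d\\&1&\\-d&&\end{pmatrix},\qquad \Psi(W,\theta)=\int_{U\backslash G}W(g)\theta(g)\,dg.$$

Then (1) defines $\gamma(s,\pi\times\tau,\psi)$ up to a nonzero normalizing factor. That factor depends on $\pi$ at most through its central character, so it does not affect (II).

The plane $Fe_4+Fe_5$ meets $F^4$ in $F\varepsilon_4$, whose stabilizer in $G$ is $B$. Also, for $u\in U$ we have $e_5u=e_5$ and $e_4u=e_4-\chi(u)e_5$, where $\chi(u(x,y))=x/4-y/2$. Hence

$$G\cap Q\subset B,\qquad u\in\ell(n(\chi(u)))V,\qquad \psi_U=\psi_0\circ\chi.\tag{2}$$

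## 3. Two lemmas

Let $\rho$ range over the isomorphism classes of $\pi,\pi',\pi^c,\pi'^c$. These all have the same central character.

**Lemma 1.** *There are functions $W_\rho\in\mathcal W(\rho)$ and a subgroup $U_k=\{u(x,y):x,y\in\mathfrak p^{-k}\}$ such that:*

- *(a) $W_\rho(1)=1$, and $W_\rho|_B$ is independent of $\rho$;*
- *(b) $W_\rho(gu)=\psi_U(u)W_\rho(g)$ for $u\in U_k$;*
- *(c) if $\psi_{a,b}=\psi_U$ on $U_k$, then $a$ and $b$ are nonzero squares.*

*Proof.* Choose $W_\rho^0\in\mathcal W(\rho)$ with $W_\rho^0(1)=1$, and an open subgroup $T_0\subset T$ fixing them all. They agree on $\pm T_0$. Put

$$W_\rho(g)=\frac1{\mathrm{vol}\,U_k}\int_{U_k}W_\rho^0(gu)\psi_U^{-1}(u)\,du.$$

Then (b) holds. Let $\Omega_k$ be the set of $(a,b)$ with $\psi_{a,b}=\psi_U$ on $U_k$. For $t\in T$, the value $W_\rho(t)$ is $W_\rho^0(t)$ if $(\alpha(t),\beta(t))\in\Omega_k$, and is $0$ otherwise.

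The sets $\Omega_k$ shrink to $(1,1)$. For large $k$ they therefore lie in $(\alpha,\beta)(T_0)$ and consist of pairs of nonzero squares. This gives (a) and (c). ∎

From now on put $D=W_\pi-W_{\pi'}$. This function vanishes on $B$.

In either case of §2, define

$$K(vw^{-1}q)=\delta^{-1/2}(q)\sigma_s(q)\qquad(v\in V,\ q\in Q),$$

and set $K=0$ off this open cell. For a vector $\xi$ of $\sigma_s$, put $\kappa(h)=\lambda(K(h)\xi)$.

In Case I take $\xi=1$ and $\eta$ unitary. Then $|\kappa(h)|=|a|^{s-3/2}$ for real $s$, where $a$ is the lower left entry of $h$. So $\kappa$ is continuous on $H$ for $\mathrm{Re}\,s>3/2$.

In Case II let $A(h)$ be $d$ times the lower left $2\times2$ block of $h$. The open cell is $\{\det A\ne0\}$, and $A(vw^{-1}\ell(X)v')=X$. Thus, with $W_\xi(X)=\lambda(\tau(X)\xi)$,

$$\kappa(h)=W_\xi(A(h))\,|\det A(h)|^{s-3/2}.\tag{3}$$

By moderate growth, $\kappa$ is continuous on $H$ for $\mathrm{Re}\,s\gg0$.

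**Lemma 2.** *In either case, if $\pi$ and $\pi'$ have the same factor $\gamma(s)$, then $\Psi(D,\kappa)=0$ in the half-plane just described.*

*Proof.* By continuity in $s$, we may avoid the poles of $\gamma$. For a compact open subgroup $\bar V_0\subset\bar V$, let $f$ be the section supported on $Q\bar V_0$ that equals $\xi/\mathrm{vol}\,\bar V_0$ on $\bar V_0$.

By (S2), the integral $\Psi(D,\cdot)$ runs over the image of a compact set $C\subset H$. Since $D|_B=0$, we can take $C$ disjoint from $Q$; in Case II this uses (2). The closed set $QC$ then misses $\bar V_0$ when $\bar V_0$ is small. Hence $\Psi(D,\lambda\circ f)=0$, and (1) gives

$$\Psi(D,\lambda\circ Mf)=0.$$

Fix $h\in H$. The continuous function $\Theta(y)=\lambda(K(hy^{-1})f(y))$ satisfies $\Theta(qy)=\delta(q)\Theta(y)$. So $\int_{\bar V}\Theta(\bar vy)\,d\bar v$ is its invariant integral over $Q\backslash H$, and does not depend on $y$. Taking $y=wh$ and $y=1$ gives

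$$\lambda(Mf(h))=\frac1{\mathrm{vol}\,\bar V_0}\int_{\bar V_0}\kappa(h\bar v^{-1})\,d\bar v.$$

As $\bar V_0$ shrinks, the right side tends to $\kappa(h)$ uniformly on $C$. ∎

## 4. Removing the outer automorphism

**Proposition 3.** *If (I) holds, then $D$ vanishes on $\mathbf m(\mathrm{SL}_2)$.*

*Proof.* For $a\in F^\times$ put

$$h_a=\begin{pmatrix}0&-a^{-1}\\a&0\end{pmatrix},\qquad D_a(x)=D(\mathbf m(h_an(x))),\qquad \widehat D_a(b)=\int_FD_a(x)\psi(-bx)\,dx.$$

The last row of $\mathbf m(h_an(x))$ is $(0,0,-a,ax)$. So by (S2), $D_a$ has compact support, locally uniformly in $a$.

Apply Lemma 2 with $s=2$ and $\eta$ unitary. In the coordinates $h_an(x)$, the measure on $N\backslash\mathrm{SL}_2$ is $|a|^2\,dx\,d^\times a$. Since $h_a=\mathrm{diag}(-a^{-1},-a)\,w$, the formulas for $\omega$ give

$$0=\int_{F^\times}\eta(a)\,e(a)\left(\int_F\phi(y)\,\psi(2y/a)\,\widehat D_a(y^2)\,dy\right)d^\times a,$$

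where $e$ is locally constant, nowhere zero, and independent of $\eta$.

The function multiplying $\eta(a)$ is continuous and integrable, and this identity says that its Fourier transform on $F^\times$ is zero. So the inner integral vanishes for every $a$. As $\phi$ is arbitrary, $\widehat D_a$ vanishes on the squares.

By Lemma 1(b) and (c), $\widehat D_a$ is supported on the squares. Hence $D_a=0$. Thus $D\circ\mathbf m$ vanishes on the dense open cell of $\mathrm{SL}_2$, and so on all of $\mathrm{SL}_2$. ∎

**Proposition 4.** *If (I) holds and $\pi'\cong\pi^c$, then $\pi'\cong\pi$.*

*Proof.* Use the usual identification

$$\mathrm{GSO}_4(F)=(\mathrm{GL}_2\times\mathrm{GL}_2)/\{(z,z^{-1}):z\in F^\times\}.$$

Here $G$ is defined by $\det g_1\det g_2=1$, the first copy of $\mathrm{SL}_2$ is $\mathbf m(\mathrm{SL}_2)$, and $U=N\times N$. Up to an inner automorphism of $G$, conjugation by $c$ exchanges the two factors.

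By (S4), $\pi$ occurs in some $\pi_1\boxtimes\pi_2$, where $\pi_1,\pi_2$ are irreducible and have the same central character. Then $\pi'$ occurs in $\pi_2\boxtimes\pi_1$.

By Proposition 3, $W_\pi$ and $W_{\pi'}$ restrict to the same nonzero function on $\mathbf m(\mathrm{SL}_2)$. The $\mathrm{SL}_2$-module generated by this function is a subquotient both of a multiple of $\pi_1$ and of a multiple of $\pi_2$. By semisimplicity, $\mathrm{Hom}_{\mathrm{SL}_2}(\pi_1,\pi_2)\ne0$.

The finite abelian group $\mathrm{GL}_2/F^\times\mathrm{SL}_2\cong F^\times/F^{\times2}$ acts on this space. An eigenvector gives $\pi_2\cong\pi_1\otimes(\nu\circ\det)$ with $\nu^2=1$. Therefore

$$\pi_2\boxtimes\pi_1\cong(\pi_1\boxtimes\pi_2)\otimes\nu(\det g_1\det g_2).$$

The last character is trivial on $G$. So $\pi$ and $\pi'$ are both $\psi_U$-generic summands of $(\pi_1\boxtimes\pi_2)|_G$. By (S1) there is only one such summand. ∎

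*Remark.* The arXiv version of [YZ] concludes at this point that $\pi_1\cong\pi_2$. The twist has to be allowed, since $\pi\cong\pi^c$ whenever $\pi_2$ is a quadratic twist of $\pi_1$.

## 5. The twists by GL(2)

**Proposition 5.** *If (II) holds, then $\pi'\cong\pi$ or $\pi'\cong\pi^c$.*

*Proof.* **Step 1: eliminating $\tau$.** Let $\varphi$ be a smooth $(N,\psi_0^{-1})$-equivariant function on $\mathrm{GL}_2$ with compact support modulo $N$. Extend it by zero to singular matrices. We claim that

$$\int_{U\backslash G}D(g)\,\varphi(A(g))\,dg=0.\tag{4}$$

By (3), $\Psi(D,\kappa)$ is a convergent Laurent series in $q_F^{-s}$, where $q_F$ is the size of the residue field. By Lemma 2 its coefficients vanish. So $D\cdot(W\circ A)$ has integral zero over each nonzero level set of $|\det A|$, for every $W\in\mathcal W_2$.

On such a level set, $A(\mathrm{supp}\,D)$ lies in a set $Y\subset\mathrm{GL}_2$ that is compact modulo $N$. We may assume $Y=NYK_0$, where $K_0$ is a compact open subgroup fixing $\varphi$. The equivariant right $K_0$-invariant functions on $Y$ form a finite-dimensional space. By (S3), the restrictions of the $K_0$-fixed elements of $\mathcal W_2$ have zero annihilator, so they fill this space. Thus $\varphi$ agrees on $Y$ with some $W\in\mathcal W_2$. Summing over the level sets proves (4).

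**Step 2: Bessel functions.** The antidiagonal elements of $G$ are

$$g_{a,r}=\begin{pmatrix}&&&a^{-1}\\&&-1/(2r)&\\&-2r&&\\a&&&\end{pmatrix},\qquad a,r\in F^\times.$$

The last row of $g_{a,r}u(x,y)$ is $a(1,x,y,-xy)$. So for $W\in\mathcal W(\rho)$, the function $u\mapsto W(g_{a,r}u)$ has compact support, locally uniformly in $(a,r)$. By (S1), there is a locally constant function $j_\rho$ such that

$$\int_UW(g_{a,r}u)\,\psi_U^{-1}(u)\,du=j_\rho(g_{a,r})\,W(1)\qquad\text{for all }W\in\mathcal W(\rho).\tag{5}$$

Since $cg_{a,r}c=g_{a,1/r}$, we have $j_{\rho^c}(g_{a,r})=j_\rho(g_{a,1/r})$. We show that

$$j:=j_\pi+j_{\pi^c}-j_{\pi'}-j_{\pi'^c}=0.$$

The $(i,k)$ entry of $h\in H$ is $\langle e_ih,e_{6-k}\rangle$. For $g=g_{a,r}$ we have

$$\langle e_4g,e_5\rangle=\langle e_5g,e_4\rangle=0,\qquad\langle e_5g,e_5\rangle=a,\qquad\langle e_4g,e_4\rangle=\tfrac14-\tfrac18(r+r^{-1}).$$

Together with (2), this gives

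$$A(g_{a,r}u)=\begin{pmatrix}0&P(r)\\a&0\end{pmatrix}n(\chi(u)),\qquad P(r)=\frac{r+r^{-1}-2}{8}.$$

Given $\varphi_0\in C_c^\infty(F^\times\times F^\times)$, apply (4) to the function supported on the open cell of $\mathrm{GL}_2$ and defined there by

$$\varphi\left(n(x)\begin{pmatrix}0&b\\a&0\end{pmatrix}n(y)\right)=\psi_0(-x-y)\,\varphi_0(a,b)\,\mathbf 1_{\mathfrak p^{-i}}(y).$$

In the coordinates $g_{a,r}u$, the measure on $U\backslash G$ is $|a|^2\,d^\times a\,d^\times r\,du$. Let $i\to\infty$. Since $|D|$ is integrable, dominated convergence and (5) give

$$\iint\varphi_0(a,P(r))\,(j_\pi-j_{\pi'})(g_{a,r})\,|a|^2\,d^\times a\,d^\times r=0.$$

Substituting $r\mapsto r^{-1}$ and adding gives the same identity with $j$ in place of $j_\pi-j_{\pi'}$.

The function $j(g_{a,r})$ is locally constant and invariant under $r\mapsto r^{-1}$. The map $P:F^\times\to F$ is proper with fibres $\{r,r^{-1}\}$, and vanishes only at $r=1$. So for $r_0\ne1$, the function $j$ is constant on the preimage of a small compact open neighbourhood of $(a_0,P(r_0))$. Taking $\varphi_0$ to be the indicator of that neighbourhood gives $j(g_{a_0,r_0})=0$. The case $r_0=1$ follows by continuity.

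**Step 3: Fourier inversion.** Put $E=W_\pi+W_{\pi^c}-W_{\pi'}-W_{\pi'^c}$. Let $g$ be antidiagonal and $t\in T$. Applying (5) to the right translates of the $W_\rho$ by $t$, and using Lemma 1(a), we get

$$\int_UE(gt^{-1}ut)\,\psi_U^{-1}(u)\,du=W_\pi(t)\,j(gt^{-1})=0.$$

So the Fourier transform of the compactly supported function $u\mapsto E(gu)$ vanishes at every $\psi_{\alpha(t),\beta(t)}$. In particular it vanishes at $\psi_{a,b}$ when $a,b$ are nonzero squares. By Lemma 1(b) and (c), it vanishes at all other characters too.

Thus $E=0$ on the dense open cell of $G$, and hence

$$W_\pi+W_{\pi^c}=W_{\pi'}+W_{\pi'^c}.$$

Whittaker models of distinct irreducible representations are non-isomorphic simple modules, so they are linearly independent. The right side has a nonzero component in $\mathcal W(\pi')$. Therefore $\pi'$ is isomorphic to $\pi$ or to $\pi^c$. ∎

**Proof of the Theorem.** By Proposition 5, $\pi'\cong\pi$ or $\pi'\cong\pi^c$. In the second case, Proposition 4 gives $\pi'\cong\pi$. ∎

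## References

- [B] E. M. Baruch, *Local factors attached to representations of p-adic groups and strong multiplicity one*, thesis, Yale University, 1995.
- [C] J. Chai, *Bessel functions and local converse conjecture of Jacquet*, J. Eur. Math. Soc. 21 (2019), 1703–1728; arXiv:1601.05450.
- [CS] W. Casselman and J. Shalika, *The unramified principal series of p-adic groups II*, Compositio Math. 41 (1980), 207–231.
- [CST] J. Cogdell, F. Shahidi and T.-L. Tsai, *Local Langlands correspondence for $\mathrm{GL}_n$ and the exterior and symmetric square ε-factors*, Duke Math. J. 166 (2017), 2053–2132.
- [CZ] J. Chai and Q. Zhang, *A strong multiplicity one theorem for $\mathrm{SL}_2$*, Pacific J. Math. 285 (2016), 345–374.
- [GK] S. Gelbart and A. Knapp, *L-indistinguishability and R groups for the special linear group*, Adv. Math. 43 (1982), 101–121.
- [HKK] J. Haan, Y. Kim and S. Kwon, *The local converse theorem for quasi-split $\mathrm O_{2n}$ and $\mathrm{SO}_{2n}$*, Canad. J. Math., published online 2025; arXiv:2301.12693.
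- [HL] A. Hazeltine and B. Liu, *On the local converse theorem for split $\mathrm{SO}_{2l}$*, arXiv:2301.13847.
- [JPSS] H. Jacquet, I. Piatetski-Shapiro and J. Shalika, *Conducteur des représentations du groupe linéaire*, Math. Ann. 256 (1981), 199–214.
- [K] E. Kaplan, *Complementary results on the Rankin–Selberg gamma factors of classical groups*, J. Number Theory 146 (2015), 390–447.
- [M] N. Matringe, *Local converse theorems and Langlands parameters*, arXiv:2409.20240.
- [Sh] J. Shalika, *The multiplicity one theorem for $\mathrm{GL}_n$*, Ann. of Math. 100 (1974), 171–193.
- [So] D. Soudry, *The L and γ factors for generic representations of $\mathrm{GSp}(4,k)\times\mathrm{GL}(2,k)$ over a local nonarchimedean field k*, Duke Math. J. 51 (1984), 355–394.
- [YZ] P. Yan and Q. Zhang, *On a refined local converse theorem for SO(4)*, arXiv:2302.06256.
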